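\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Oleinik inequalities for general kernels]{Oleinik inequalities for nonlocal conservation laws with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Oleinik's one sided Lipschitz estimate for the nonlocal traffic equation $\partial_tu+\partial_x(V(u\ast\eta_\eps)u)=0$, with a concave decreasing velocity and arbitrary bounded nonnegative data, uniformly in $\eps$. For such data the estimate was known only for the exponential kernel. Our class of kernels contains the linear, quadratic and Gaussian ones, and the constant depends only on the kernel and on $\inf|V'|$. This yields a uniform $L^\infty$ to $\mathrm{BV}$ regularization, also for non-convex kernels. We show that the estimate fails for every kernel with a jump away from the origin, in particular for the constant kernel. For convex kernels and data away from vacuum we also treat nonlocality in both density and velocity.
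\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main objective.}
Consider the nonlocal conservation law
\begin{equation}\label{nonlocal}
\begin{cases}
\partial_tu_\eps+\partial_x\big(V(w_\eps)u_\eps\big)=0,\quad w_\eps\coloneqq u_\eps\ast\eta_\eps, &(t,x)\in(0,\infty)\times\R,\\
u_\eps(0,\cdot)=u^0,
\end{cases}
\end{equation}
where $\eta_\eps(x)=\eps^{-1}\eta(x/\eps)$. It describes drivers whose speed is a decreasing function $V$ of a weighted mean of the density ahead of them. Accordingly, $\eta$ is always \textbf{anisotropic}:
\begin{equation}\tag{I}\label{I}
\eta\in L^1(\R)\cap L^\infty(\R),\quad \operatorname{supp}\eta\subset\R_-,\quad \int_\R\eta=1,\quad \eta\ge0\text{ is non-decreasing on }\R_-,
\end{equation}
with $\R_-=(-\infty,0]$. The corresponding local problem is
\begin{equation}\label{local}
\partial_tu+\partial_x(V(u)u)=0,\qquad u(0,\cdot)=u^0.
\end{equation}
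If $(\xi V(\xi))''\le-\delta<0$, entropy solutions of \eqref{local} obey \textbf{Oleinik's inequality} $\partial_xu\ge-1/(\delta t)$, whatever the bounded datum \cite{Ol}. This one inequality selects the entropy solution, makes it instantly of locally bounded variation, and gives its decay.

Our objective is to find out whether this regularizing effect is already present in \eqref{nonlocal}, uniformly in $\eps$. For the exponential kernel $\eta(x)=\mathbf 1_{\R_-}(x)e^x$ and certain velocities it was established in \cite{C8}. Ben-Porat \cite{BP} obtained it, for the same kernel, for the equation with nonlocality in density and velocity of \cite{FGKP},
\begin{equation}\label{double}
\partial_tu_\eps+\partial_x\big(V_1(W_\eps)u_\eps\big)=0,\qquad W_\eps\coloneqq V_2(u_\eps)\ast\eta_\eps,
\end{equation}
and recorded the case of other anisotropic kernels as an open problem. We solve this problem for \eqref{nonlocal} with concave $V$ and a wide class of kernels, and we show that \eqref{I} alone is not sufficient.

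\subsection{Background}
Without structural assumptions, solutions of nonlocal conservation laws need not converge to the entropy solution as $\eps\to0$ \cite{CCS}. Under \eqref{I}, convergence was proved for monotone data in \cite{KP19}, for the exponential kernel and $\mathrm{BV}$ data in \cite{BS,CCDKP}, and for convex kernels and $\mathrm{BV}$ data in \cite{CCMS23}. These proofs propagate a bound on the total variation. For non-convex kernels the total variation of $w_\eps$ can increase \cite[Theorem 1.4]{CCMS23}, and the recent convergence results for such kernels avoid regularity estimates altogether. Compensated compactness is used in \cite{CDH}. In \cite{KP26}, weak-$\ast$ convergence is obtained for all monotone kernels through the Hamilton--Jacobi equation for the primitive of $u_\eps$.

Much less is known about uniform regularity. The inequalities of \cite{C8,BP} come from a Riccati inequality for the extremal slope of the nonlocal term. It is derived from the identity $\eps\partial_xw_\eps=w_\eps-u_\eps$, which characterizes the exponential kernel. For other kernels, the closest result is the Oleinik type estimate for $u_\eps$ in \cite{CCMS21}. There the datum must be bounded away from zero and already one sided Lipschitz, so no regularity is gained. The same paper shows that in the presence of vacuum the total variation of $u_\eps$ can blow up as $\eps\to0$.

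\subsection{Main Results}
Our main theorem is the following.

\begin{thm}\label{main}
Suppose that there are constants $M,\beta,c_0>0$ such that:
\begin{itemize}
\item[1.] $u^0\in L^\infty(\R)$ and $0\le u^0\le M$.
\item[2.] $V\in C^2([0,M])$, $V'\le-\beta$ and $V''\le0$.
\item[3.] $\eta$ satisfies \eqref{I}, $\eta\in\mathrm{Lip}(\R_-)$, $\eta'\in\mathrm{BV}(\R_-)$, and
\begin{equation}\tag{D}\label{D}
(1+c_0h^2)\,\eta(x-h)\le\eta(x)\qquad\text{for all }x\le0,\ h\ge0.
\end{equation}
\end{itemize}
Let $u_\eps$ be the solution of \eqref{nonlocal}. There is a constant $C$, depending only on $\eta$, such that for all $\eps>0$ and $t>0$:
\begin{enumerate}
\item For all $x>y$,
\begin{equation}\label{oleinik}
\frac{w_\eps(t,x)-w_\eps(t,y)}{x-y}\ge-\frac{C}{\beta t}.
\end{equation}
\item For all $\ell>0$ and a.e. $x$,
\begin{equation}\label{oleinik u}
u_\eps(t,x)-\frac1\ell\int_x^{x+\ell}u_\eps(t,s)\dd s\le\frac{C}{\beta t}\Big(\ell+\frac{\eps^2}{\ell}\Big).
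\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main} there is $C=C(\eta)$ such that, for every compact interval $J$ and all $\eps,t>0$,
\begin{equation}\label{bv}
\|w_\eps(t,\cdot)\|_{\mathrm{TV}(J)}+\frac1\eps\|(u_\eps-w_\eps)(t,\cdot)\|_{L^1(J)}\le C\Big(M+\frac{|J|}{\beta t}\Big).
\end{equation}
If in addition $u^0\in L^1(\R)$, then
\begin{equation}\label{decay}
\|u_\eps(t,\cdot)\|_\infty\le C\bigg(\sqrt{\frac{\|u^0\|_1}{\beta t}}+\frac{\eps}{\beta t}\bigg).
\end{equation}
With or without this integrability, $u_\eps(t,\cdot)\to u(t,\cdot)$ in $L^1_{\rm loc}(\R)$ for every $t>0$, where $u$ is the entropy solution of \eqref{local}.
\end{cor}

For every anisotropic kernel one has the trivial bound $|\partial_xw_\eps|\le\eta(0^-)M/\eps$. If the kernel has a jump away from the origin, no lower bound of better order holds.

\begin{thm}\label{jump}
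Let $\eta$ satisfy \eqref{I} and have a jump of size $j>0$ at a point $-z_0<0$. Let $V\in C^2([0,1])$ with $V'<0$. For every sequence $\eps_k\in(0,1]$ there is a datum $0\le u^0\le1$, independent of $k$, such that
\[
\essinf_{[1,2]\times\R}\partial_xw_{\eps_k}<-\frac{j}{2\eps_k}\qquad\text{for all }k.
\]
\end{thm}

Finally, for \eqref{double} we prove the following.

\begin{thm}\label{doublethm}
Let $0<m<M$ and suppose that:
\begin{itemize}
\item[i.] $\eta$ satisfies \eqref{I} and is convex and Lipschitz on $\R_-$.
\item[ii.] $V_2\in C^2([m,M])$, $V_2'<0$ and $(\xi V_2(\xi))''<0$.
\item[iii.] $V_1\in C^2([V_2(M),V_2(m)])$, $V_1'>0$ and $V_1''\le0$.
\end{itemize}
There is $C=C(\eta,V_1,V_2,m,M)$ such that every weak solution of \eqref{double} with $m\le u_\eps\le M$ satisfies $\partial_xW_\eps\le C/t$ a.e. in $(0,\infty)\times\R$.
\end{thm}

We comment on these statements.
\begin{enumerate}
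\item[1.] Up to normalization, assumption 3 of Theorem \ref{main} holds for the restrictions to $\R_-$ of $e^x$, $e^{-x^2}$, $(1+x)_+^k$ and $(1-x^2)_+^k$ with $k\ge1$. Indeed, these satisfy $\eta(x-h)\eta(0)\le\eta(x)\eta(-h)$. It also holds for every anisotropic kernel that is convex and Lipschitz on $\R_-$ and supported in some $[-R,0]$, since then $\eta(x-h)\le(1-h/R)_+\eta(x)$. The constant kernel $\mathbf 1_{[-1,0]}$ falls under Theorem \ref{jump}.
\item[2.] The Gaussian and the quadratic kernel are not convex. To our knowledge, for these kernels no uniform bound on the total variation of $w_\eps$ was available even for general $\mathrm{BV}$ data. The novelty of Corollary \ref{cor} lies in the estimates; for the convergence compare \cite{CDH,KP26}.
\item[3.] As in the local theory, the constant in \eqref{oleinik} depends neither on the size of the datum nor on its distance from vacuum. We do not try to optimize it.
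\item[4.] Solutions as in Theorem \ref{doublethm} are constructed for $\mathrm{BV}$ data in \cite[Theorem 2.3]{FGKP}; our constant does not involve the total variation. For $V_1=\mathrm{Id}$, which is the averaged velocity model of \cite{FGKP2}, the concavity assumption is exactly Oleinik's.
\item[5.] Our theorems do not cover the convex velocities which \cite{C8,BP} allow for the exponential kernel. We also leave open continuous kernels with plateaus or heavy tails, and vacuum in Theorem \ref{doublethm}.
\end{enumerate}

The proof of Theorem \ref{main} does not use the equation for $\partial_xw_\eps$. Instead we compare $u_\eps$ with the translates of a decreasing profile of slope $-C/(\beta t)$. The solution may cross such a profile downwards, but a three point maximum principle shows that the mass involved in a crossing is $O(\eps^2/t)$. Hence $u_\eps$ is the sum of a one sided Lipschitz function and of the derivative of a function of size $O(\eps^2/t)$. A second maximum principle, along characteristics, turns this into a pointwise bound.

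Several ingredients have known antecedents. We work with primitives of $u_\eps$, as in \cite{KP26}. The three point argument is a relative of Korevaar's concavity maximum principle \cite{Ko} and of the convex envelope method of \cite{ALL}. The second argument compares a function with its tangent at another point, as in the non-collapsing estimate of Andrews \cite{An}.

\section{Preliminaries}\label{prelim}

We use the following well-posedness result, in which $\eta$ only needs to satisfy \eqref{I}.

\begin{thm}[{\cite[Proposition 2.1]{CCMS23}, \cite[Theorem 2.2]{KP26}}]\label{wp}
Let $\eta$ satisfy \eqref{I}, let $V$ be Lipschitz and non-increasing on $[0,M]$, and let $0\le u^0\le M$. Then \eqref{nonlocal} has a unique bounded weak solution. It belongs to $C([0,\infty);L^1_{\rm loc}(\R))$ and satisfies $\essinf u^0\le u_\eps\le\esssup u^0$. If $u^0$ is Lipschitz, then $u_\eps$ is Lipschitz on $[0,T]\times\R$ for every $T$.
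\end{thm}

The function $u_\eps(\eps t,\eps x)$ solves the same equation with $\eps=1$, and the estimates of Theorems \ref{main} and \ref{doublethm} are invariant under this scaling. Unless $\eps$ is displayed, \emph{we take $\eps=1$} and write $u$, $w$, $W$. We set
\[
\gamma(z)\coloneqq\eta(-z),\qquad\gamma_0\coloneqq\gamma(0^+),\qquad\mu\coloneqq-\gamma'\ \text{ on }(0,\infty),\qquad k\star f(x)\coloneqq\int_0^\infty k(z)f(x+z)\dd z.
\]
Thus $w=\gamma\star u$, and $\mu\ge0$ has mass $\gamma_0$ and first moment $1$. In Section \ref{secjump} it is a measure, and in Sections \ref{secdouble} and \ref{secmain} it is a bounded function. For bounded $f$ we have
\begin{equation}\label{derivative}
(\gamma\star f)'=\mu\star f-\gamma_0f.
\end{equation}
In particular the velocity $v\coloneqq V(w)$ is Lipschitz in $x$. With $D_t\coloneqq\partial_t+v\partial_x$, the solution satisfies $D_tu=-u\,\partial_xv$ along the characteristics $\dot X=v(t,X)$. The same holds for \eqref{double} with $v\coloneqq V_1(W)$.

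The next lemma is a variant of \cite[Lemma 3.1]{C8}.

\begin{lem}\label{stability}
In the setting of Theorem \ref{wp}, let $0\le u_n^0\le M$ converge weakly-$\ast$ to $u^0$. Then $u_n(t,\cdot)$ converges weakly-$\ast$ to $u(t,\cdot)$ for every $t\ge0$, and $w_n\to w$ locally uniformly on $[0,\infty)\times\R$.
\end{lem}

\begin{proof}
The functions $u_n$ and $u_nV(w_n)$ are uniformly bounded. Hence the maps $t\mapsto u_n(t,\cdot)$ are weakly-$\ast$ equicontinuous. By \eqref{derivative} and the equation, the $w_n$ are equi-Lipschitz in $(t,x)$. By the Arzel\`a--Ascoli theorem, both sequences are precompact in the stated topologies. These suffice to pass to the limit in $w_n=\gamma\star u_n$ and in the weak formulation. Uniqueness identifies the limit.
\end{proof}

\section{Proof of Theorem \ref{doublethm}}\label{secdouble}

We start with the simplest result. Away from vacuum, the solution is exponentially close in time to a Lipschitz function, whose slope can be estimated directly. In this section $c,C>0$ depend on $\eta,V_1,V_2,m,M$.

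\textbf{Step 1. A Lipschitz substitute for $1/u$.} Set $\tau=1/u$ and $G(s)=V_2(1/s)$ for $s\in[1/M,1/m]$. With $\xi=1/s$ we have
\[
G'(s)=-\xi^2V_2'(\xi)\ge c,\qquad G''(s)=\xi^3(\xi V_2(\xi))''\le-c.
\]
Let $H=\mu\star G(\tau)$ and $b=V_1'(W)\ge c$. Then $\partial_xW=H-\gamma_0G(\tau)$ and $D_t\log\tau=b(H-\gamma_0G(\tau))$. By convexity, $\gamma''$ is a finite nonnegative measure on $(0,\infty)$ with first moment $\gamma_0$, and
\begin{equation}\label{Hx}
\partial_xH(x)=\int\big[G(\tau(x+z))-G(\tau(x))\big]\,\gamma''(\mathrm dz).
\end{equation}
So $H$, $b$ and $v$ are Lipschitz in $x$. Define $\sigma$ by solving along characteristics
\[
D_t\log\sigma=b\,(H-\gamma_0G(\sigma)),\qquad\sigma(0,\cdot)\equiv1/M.
\]
Since $G(1/M)\le H/\gamma_0\le G(1/m)$, the function $\sigma$ stays in $[1/M,1/m]$. It is Lipschitz in $x$, locally uniformly in time. Moreover $D_t\log(\tau/\sigma)=-\gamma_0b\,(G(\tau)-G(\sigma))$, whence
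\begin{equation}\label{close}
\|(\tau-\sigma)(t,\cdot)\|_\infty\le Ce^{-ct}.
\end{equation}

\textbf{Step 2. The slope of $\sigma$.} Along almost every characteristic, $p=\partial_x\sigma$ satisfies
\[
D_tp=-bp\,\partial_xW+\big(bp+\sigma V_1''(W)\partial_xW\big)\big(H-\gamma_0G(\sigma)\big)+\sigma b\big(\partial_xH-\gamma_0G'(\sigma)p\big).
\]
By \eqref{close}, $H-\gamma_0G(\sigma)=\partial_xW+O(e^{-ct})$. Using also $V_1''\le0$ and \eqref{Hx}, we get
\[
D_tp\le Ce^{-ct}(1+|p|)+\sigma b\int\big[G(\sigma(x+z))-G(\sigma(x))-zG'(\sigma(x))p(x)\big]\,\gamma''(\mathrm dz).
\]
Let $P(t)=\esssup p(t,\cdot)$, which is nonnegative because $\sigma$ is bounded. Put $d=\sigma(x+z)-\sigma(x)\le Pz$. The square bracket is at most
\[
zG'(\sigma)(P-p)-G'(\sigma)(Pz-d)-cd^2\le Cz(P-p)-c\min\{Pz,P^2z^2\},
\]
as one sees by distinguishing $d\le Pz/2$ from $d>Pz/2$. Since $|p|\le P+(P-p)$, for a large constant $C_1$ we obtain
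\[
D_tp+C_1p\le C_1P-c\min\{P,P^2\}+Ce^{-ct}(1+P)\eqqcolon Q(t,P),
\]
where $Q$ is increasing and Lipschitz in $P\ge0$.

\textbf{Step 3. Conclusion.} As $p(0,\cdot)=0$, integration along characteristics gives $P(t)\le\int_0^te^{-C_1(t-s)}Q(s,P(s))\dd s$. Therefore $P\le\bar P$, where
\[
\bar P'=-c\min\{\bar P,\bar P^2\}+Ce^{-ct}(1+\bar P),\qquad\bar P(0)=0.
\]
By Gr\"onwall's inequality $\bar P$ is bounded, so that $\bar P'\le-c\bar P^2+Ce^{-ct}$ with new constants. Comparison with a large multiple of $(1+t)^{-1}$ gives $P\le C/(1+t)$. Finally, \eqref{derivative} and \eqref{close} yield
\[
\partial_xW\le\gamma\star(G'(\sigma)p)+Ce^{-ct}\le\frac{C}{1+t}.
\]
This proves Theorem \ref{doublethm}. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section the assumptions of Theorem \ref{main} hold, and the constants $c,C,\kappa,A,B,K$ depend only on $\eta$. Iterating \eqref{D} with $h=1$ gives, for $\kappa=\log(1+c_0)$,
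\begin{equation}\label{expdecay}
\gamma(z+h)\le e^{-\kappa(h-1)}\gamma(z)\qquad(z,h\ge0).
\end{equation}
Let $B$ be the sum of $\mu(0^+)$ and the total variation of $\mu$ on $(0,\infty)$. Then $\mu\le B$, and integration by parts gives, for bounded Lipschitz $g$,
\begin{equation}\label{parts}
\gamma\star g'=\mu\star g-\gamma_0g,\qquad|\mu\star g'|\le B\|g\|_\infty.
\end{equation}

\subsection{Comparison profiles}
Let $A=\max\{1,2/\kappa\}$ and
\[
\Phi(x)=A-x\quad(x\le0),\qquad\Phi(x)=Ae^{-x/A}\quad(x\ge0).
\]

\begin{defn}
For $\lambda>0$, the \textbf{$\lambda$-profiles} are the functions $\phi_a=\lambda\Phi(\cdot-a)$, $a\in\R$. A function $f:\R\to(0,\infty)$ is \textbf{$\lambda$-monotone} if $f(x)=\phi_{a(x)}(x)$ for a non-decreasing function $a(\cdot)$.
\end{defn}

The $\lambda$-profiles are the positive solutions of $\phi'=-\min\{\lambda,\phi/A\}$. Exactly one passes through each point of the upper half-plane, and $\phi_a$ is strictly increasing in $a$. Using $\phi$ as the variable of integration, we find
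\begin{equation}\label{mass}
\frac{\phi(x)^2-\phi(y)^2}{2\lambda}\le\int_x^y\phi\le\frac{\phi(x)^2}{2\lambda}+A\phi(x)\qquad(x<y).
\end{equation}
A function $f$ is $\lambda$-monotone exactly when, to the right of each $x$, it lies above the $\lambda$-profile through $(x,f(x))$. The difference $d$ of two $\lambda$-profiles solves $d'=-\alpha d$ with $0\le\alpha(x)\le1/A$. Hence a $\lambda$-monotone $f$ has the following properties.
\begin{itemize}
\item[(M1)] $f(x)+\lambda x$ is non-decreasing, and $f$ is $\Lambda$-monotone for every $\Lambda\ge\lambda$.
\item[(M2)] If $\phi$ is a $\lambda$-profile, then $(\phi-f)_+$ is non-increasing and $e^{x/A}(f-\phi)_+$ is non-decreasing.
\end{itemize}
Given a $\lambda$-profile $\phi$ and $x<y$, we put $r=(\phi(x)-\phi(y))/\lambda\in(0,y-x]$ and
\begin{equation}\label{defB}
\mathcal B[f]\coloneqq r\phi(x)\big(\mu\star f(x)-\gamma_0\phi(x)\big)-\phi(y)\big(\gamma\star f(y)-\gamma\star f(x)\big).
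\end{equation}
The next lemma supplies the Riccati term in both maximum principles. Its point is that denser traffic beyond $y$ can only improve the inequality.

\begin{lem}\label{key}
There is $K\ge1$ with the following property. Let $\phi$ be a $\lambda$-profile and let $x<y$ satisfy $\int_x^y\phi\ge K\lambda$. Then $\phi(x)\ge(A+1)\lambda$, and
\[
\mathcal B[f]\le-\tfrac12\lambda^2r^2
\]
for every $\lambda$-monotone $f$ which equals $\phi$ on $[x,y)$ and is bounded on $[y,\infty)$.
\end{lem}

\begin{proof}
By homogeneity we may take $\lambda=1$. Put $\ell=y-x$. By \eqref{mass}, $\phi(x)$ is as large as we wish when $K$ is large. This gives the first assertion.

\textbf{Case 1: $\phi(y)\ge A$.} Then $\phi$ is affine on $[x,y]$ and $r=\ell$. By (M1) there is a nonnegative measure $\nu$ on $[y,\infty)$ such that $f(s)=\phi(x)-(s-x)+\nu((-\infty,s])$ for a.e. $s>x$. Thus
\[
(\gamma\star f)'(s)=\mu\star f(s)-\gamma_0\phi(s)=-1+\int\gamma(\zeta-s)\dd\nu(\zeta)\qquad(x<s<y),
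\]
and the second equality also holds at $s=x$. Consequently
\[
\mathcal B[f]=-\ell^2+\int\Big[\ell\phi(x)\gamma(\zeta-x)-\phi(y)\int_x^y\gamma(\zeta-s)\dd s\Big]\dd\nu(\zeta).
\]
By \eqref{D}, $\gamma(\zeta-s)\ge(1+c_0(s-x)^2)\gamma(\zeta-x)$. Since $\phi(x)=\phi(y)+\ell$, the square bracket is at most
\[
\ell^2\gamma(\zeta-x)\big(1-\tfrac13c_0\,\ell\phi(y)\big).
\]
Now $K\le\ell\phi(y)+\frac12\ell^2\le\ell\phi(y)+\frac12(\ell\phi(y))^2$. For large $K$ this forces $\ell\phi(y)\ge3/c_0$, and so $\mathcal B[f]\le-r^2$.

\textbf{Case 2: $\phi(y)<A$.} Then $\ell\ge r\ge\phi(x)-A$, so these three numbers are large. We have $\phi'=-1$ on $[x,x+\phi(x)-A]$ and $\phi'\le0$ everywhere, hence $\gamma\star\phi'(x)\le-3/4$. Convexity of $\phi$ gives $\gamma\star\phi(x)-\gamma\star\phi(y)\le r$. Therefore
\[
\mathcal B[\phi]\le-\tfrac34r^2+Ar\le-\tfrac12r^2.
\]
It remains to show $\mathcal B[f]\le\mathcal B[\phi]$. The function $q=f-\phi$ vanishes on $[x,y)$ and is nonnegative on $[y,\infty)$. Put $d=\gamma\star q(y)$. By \eqref{expdecay}, $\gamma\star q(x)\le e^{-\kappa(\ell-1)}d\le d/2$. By (M2), $q(s)\le e\int_s^{s+1}q$, so Fubini's theorem and \eqref{expdecay} give
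\[
\mu\star q(x)\le e\int_y^\infty q(\zeta)\,\gamma(\zeta-1-x)\dd\zeta\le e^{1-\kappa(\ell-2)}d.
\]
Finally $\phi(y)\ge e^{-\ell/A}\phi(x)\ge e^{-\kappa\ell/2}\phi(x)$. Hence, for large $K$,
\[
\mathcal B[f]-\mathcal B[\phi]\le\phi(x)\,d\,\big(\ell e^{1-\kappa(\ell-2)}-\tfrac12e^{-\kappa\ell/2}\big)\le0.\qedhere
\]
\end{proof}

From now on $K$ is fixed. For a function $u$ of $x$, a $\lambda$-profile $\phi_a$ and points $x_1\le x_0\le x_2$, set
\[
I_1=\int_{x_1}^{x_0}(u-\phi_a),\qquad I_2=\int_{x_0}^{x_2}(\phi_a-u),\qquad\mathcal E_\lambda[u]\coloneqq\sup_{a,\ x_1\le x_0\le x_2}\min\{I_1,I_2\}.
\]
This is the largest mass with which $u$ crosses a profile downwards. It controls the distance of $u$ from the $\lambda$-monotone functions.

\begin{lem}\label{decomposition}
Let $u$ be continuous with $0<m\le u\le M$. Then $u=\bar u+g'$ a.e., where $\bar u$ is $\lambda$-monotone, $m\le\bar u\le M$, and $g$ is Lipschitz with $0\le g\le\mathcal E_\lambda[u]$.

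Moreover, suppose that a primitive $P$ of $u-\phi_a$ is nonnegative on $\R$ and vanishes at two points $x_1<x_2$. Then $\bar u=\phi_a$ and $g=P$ on $[x_1,x_2]$.
\end{lem}

\begin{proof}
Define
\[
G_1(x,a)=\sup_{s\le x}\int_s^x(u-\phi_a),\qquad G_2(x,a)=\sup_{s\ge x}\int_x^s(\phi_a-u),\qquad G=\max\{G_1,G_2\}.
\]
These functions are finite, nonnegative and continuous. In the variable $a$, the first is non-increasing and the second is non-decreasing. Also $G_1=0$ if $\phi_a(x)=M$, and $G_2=0$ if $\phi_a(x)=m$. So we can choose $a(x)$ such that $\bar u(x)\coloneqq\phi_{a(x)}(x)\in[m,M]$ and
\[
G_1(x,a(x))=G_2(x,a(x))\eqqcolon g(x).
\]
Then $0\le g\le\mathcal E_\lambda[u]$ and $g(x)=\min_aG(x,a)$.

Observe that $G(\cdot,a)$ is the primitive of $u-\phi_a$ whose minimum is zero. Hence, for $x<x'$,
\[
\int_x^{x'}(u-\phi_{a(x')})\le g(x')-g(x)\le\int_x^{x'}(u-\phi_{a(x)}).
\]
It follows that $a(x)\le a(x')$, that $g$ is Lipschitz, and that $g'=u-\bar u$ at every continuity point of $a(\cdot)$.

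In the last assertion $P=G(\cdot,a)$, so $g(x_i)=0$ for $i=1,2$. Thus $x_i$ minimizes both $G(\cdot,a)$ and $G(\cdot,a(x_i))$, which gives $\phi_a(x_i)=u(x_i)=\phi_{a(x_i)}(x_i)$. Hence $a(x_1)=a(x_2)=a$, and $a(\cdot)\equiv a$ on $[x_1,x_2]$ by monotonicity.
\end{proof}

\subsection{Two maximum principles}
In the next two lemmas we assume that
\begin{equation}\tag{A}\label{A}
u^0\text{ is Lipschitz and periodic, and }0<m\le u^0\le M.
\end{equation}
By Theorem \ref{wp} the solution has the same properties, and by \eqref{derivative} $\partial_xw$ is continuous. No constant will depend on $m$ or on the period. The concavity of $V$ is used in the form
\begin{equation}\label{tangent}
v(y)-v(x)\le-b(x)\big(w(y)-w(x)\big),\qquad b\coloneqq-V'(w)\ge\beta.
\end{equation}

\begin{lem}\label{three}
Assume \eqref{A}. There is $C_*=C_*(\eta)$ such that, with $\lambda(t)=C_*/(\beta t)$,
\[
\mathcal E_{\lambda(t)}[u(t,\cdot)]\le K\lambda(t)\qquad\text{for all }t>0.
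\]
\end{lem}

\begin{proof}
\textbf{Step 1. The first contact.} If $I_1,I_2>0$, then $m<\phi_a(x_0)<M$. Since $\Phi(-\infty)=\infty$ and $\Phi$ is integrable at $+\infty$, the numbers $a-x_0$ and $x_i-x_0$ are then bounded, locally uniformly in $t>0$. By \eqref{mass}, also $I_2\le M^2/(2\lambda)+AM$, which is less than $K\lambda$ for small $t$.

Suppose that the lemma fails. By periodicity and compactness, there is a first time $t>0$ at which some $(a,x_1,x_0,x_2)$ satisfies $\min\{I_1,I_2\}\ge E\coloneqq K\lambda(t)$. At this time $\mathcal E_\lambda[u]=E$.

Any configuration with $I_1,I_2\ge E$ at time $t$ has $I_1=I_2=E$, since otherwise a small change of $a$ would make both larger than $E$. Write $\phi=\phi_a$ and $P(s)=\int_{x_1}^s(u-\phi)$. Then $P(x_1)=P(x_2)=0$ and $P(x_0)=E$. Moving $x_1$ in $(-\infty,x_0]$ or $x_2$ in $[x_0,\infty)$ shows that $P\ge0$ on $\R$. Lemma \ref{decomposition} gives $u=\bar u+g'$ with
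\begin{equation}\label{contact}
0\le g\le E,\qquad g(x_0)=E,\qquad g(x_1)=g(x_2)=0,\qquad\bar u=\phi\ \text{ on }[x_1,x_2].
\end{equation}
As $P=g$ on $[x_1,x_2]$, all three points are local extrema of $P$. Therefore $u_i\coloneqq u(t,x_i)=\phi(x_i)$ for $i=0,1,2$. Since $\int_{x_0}^{x_2}\phi\ge I_2=K\lambda$, Lemma \ref{key} gives $u_0\ge(A+1)\lambda$. Put
\[
r_1=\frac{u_1-u_0}\lambda=x_0-x_1,\qquad r_2=\frac{u_0-u_2}\lambda,\qquad\theta_1=\frac{r_2}{r_1+r_2},\qquad\theta_2=\frac{r_1}{r_1+r_2},
\]
so that $u_0=\theta_1u_1+\theta_2u_2$.

\textbf{Step 2. The time derivative.} Let $F_i=u_iv(t,x_i)$. At fixed $a$ and $x_i$,
\[
\partial_tI_1=F_1-F_0-\frac{\dot\lambda}\lambda\int_{x_1}^{x_0}\phi,\qquad\partial_tI_2=F_2-F_0+\frac{\dot\lambda}\lambda\int_{x_0}^{x_2}\phi,
\]
while $\partial_aI_1=-\lambda r_1$ and $\partial_aI_2=\lambda r_2$. Let $a$ move with the constant speed for which $I_1$ and $I_2$ have the same total derivative at time $t$. This common derivative is $\theta_1\partial_tI_1+\theta_2\partial_tI_2$. It is at least $K\dot\lambda$, because $t$ is the first contact time.

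The profile is affine on $[x_1,x_0]$, so \eqref{mass} yields
\[
\theta_1\int_{x_1}^{x_0}\phi-\theta_2\int_{x_0}^{x_2}\phi\le\frac{\theta_1(u_1^2-u_0^2)-\theta_2(u_0^2-u_2^2)}{2\lambda}=\frac{\lambda r_1r_2}2.
\]
Using $\dot\lambda<0$, and then \eqref{tangent} with $x=x_0$, we arrive at
\begin{equation}\label{time}
-|\dot\lambda|\big(K+\tfrac12r_1r_2\big)\le\theta_1F_1+\theta_2F_2-F_0\le b(x_0)\,\mathcal J[u],
\end{equation}
where
\[
\mathcal J[f]\coloneqq\sum_{i=1,2}\theta_iu_i\big(\gamma\star f(x_0)-\gamma\star f(x_i)\big).
\]
We estimate separately the two terms of $\mathcal J[u]=\mathcal J[\bar u]+\mathcal J[g']$.

\textbf{Step 3. The monotone part.} Let $\bar w=\gamma\star\bar u$ and
\[
S(x)=\frac{\phi(x)\bar w(x)-u_2\bar w(x_2)}{\phi(x)-u_2},\qquad x_1\le x\le x_0.
\]
On this interval $\phi'=-\lambda$ and $\bar w'=\mu\star\bar u-\gamma_0\phi$. Differentiation gives $S'(x)=\mathcal B[\bar u]/(\lambda r^2)$, with $\mathcal B$ and $r$ as in \eqref{defB} for the pair $(x,y)=(x,x_2)$. Lemma \ref{key} applies to this pair, so $S'\le-\lambda/2$. Since $\theta_1(u_1-u_2)=u_0-u_2$, we obtain
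\begin{equation}\label{Jbar}
\mathcal J[\bar u]=(u_0-u_2)\big(S(x_0)-S(x_1)\big)\le-\tfrac12\lambda^2r_1r_2.
\end{equation}

\textbf{Step 4. The oscillating part.} By \eqref{parts} and \eqref{contact},
\[
\gamma\star g'(x_0)-\gamma\star g'(x_i)=-\gamma_0E+\mu\star g(x_0)-\mu\star g(x_i)\le-E\big(\gamma_0-B|x_i-x_0|\big)_+,
\]
because $\mu\star g$ takes values in $[0,\gamma_0E]$ and has Lipschitz constant at most $BE$. In particular $\mathcal J[g']\le0$.

Let $\rho=\min\{1,\gamma_0/(2B)\}$, and suppose that $r_i=\min\{r_1,r_2\}\le\rho$. Then $\theta_i\ge1/2$ and $u_i\ge A\lambda\ge\lambda$. So $\phi$ is affine between $x_0$ and $x_i$, and $|x_i-x_0|=r_i$. In this case $\mathcal J[g']\le-\gamma_0K\lambda^2/4$. In the opposite case $r_1r_2\ge\rho^2$. Together with \eqref{Jbar}, both cases give
\[
\mathcal J[u]\le-c\lambda^2\big(K+\tfrac12r_1r_2\big),
\]
with $c>0$ independent of $C_*$. Now \eqref{time} implies $c\beta\lambda^2\le|\dot\lambda|=\beta\lambda^2/C_*$. This is a contradiction for $C_*=2/c$.
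\end{proof}

Lemma \ref{three} still allows narrow high peaks of $u$, at which $\partial_xw$ would be very negative. The next lemma excludes them.

\begin{lem}\label{two}
Assume \eqref{A}. There is $\Theta=\Theta(\eta)\ge1$ such that, with $\Lambda(t)=\Theta\lambda(t)$,
\[
\int_x^y\big(\phi^{t,x}(s)-u(t,s)\big)\dd s\le K\Lambda(t)\qquad\text{for all }t>0\text{ and }x<y.
\]
Here $\phi^{t,x}$ is the $\Lambda(t)$-profile with $\phi^{t,x}(x)=u(t,x)$.
\end{lem}

\begin{proof}
Take $\Theta>16K$, so that $E\coloneqq K\lambda<\Lambda/16$ and $\lambda\le\Lambda/2$. Suppose that the lemma fails. By \eqref{mass}, the integral is at most $M^2/(2\Lambda)+AM-m(y-x)$. As before, there is therefore a first time $t>0$ at which its supremum over $x<y$ equals $K\Lambda(t)$, and the supremum is attained at some $x<y$.

Write $\phi=\phi^{t,x}$. Maximality in $y$ gives
\begin{equation}\label{maxy}
u(y)=\phi(y),\qquad\int_s^y(u-\phi)\le0\quad(x\le s\le y).
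\end{equation}
Since $\int_x^y\phi\ge K\Lambda$, Lemma \ref{key} applies with $\Lambda$ in place of $\lambda$. In particular $\phi(x)\ge(A+1)\Lambda$, and $\phi'=-\Lambda$ on $[x,x+1]$. Let $r=(\phi(x)-\phi(y))/\Lambda$, and let $\mathcal B$ be as in \eqref{defB}.

\textbf{Step 1. The time derivative.} Keep $y$ fixed and let $x$ move along its characteristic. Write $\phi^{t,x}=\Lambda\Phi(\cdot-a)$. Differentiating $\Lambda\Phi(x-a)=u(t,x)$ gives
\[
\Lambda\dot a=\Lambda v(x)-u(x)\partial_xv(x)-\frac{\dot\Lambda}\Lambda u(x).
\]
The integrand in the lemma vanishes at $s=x$. So the derivative of the integral at time $t$ equals
\begin{multline*}
\frac{\dot\Lambda}\Lambda\int_x^y\phi+r\Lambda\dot a+u(y)v(y)-u(x)v(x)\\
=\frac{|\dot\Lambda|}\Lambda\Big(ru(x)-\int_x^y\phi\Big)+u(y)\big(v(y)-v(x)\big)-ru(x)\partial_xv(x).
\end{multline*}
It is at least $K\dot\Lambda$. By \eqref{mass}, $ru(x)-\int_x^y\phi\le\Lambda r^2/2$. With \eqref{tangent} and \eqref{derivative} we conclude that
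\begin{equation}\label{time2}
-|\dot\Lambda|\big(K+\tfrac12r^2\big)\le b(x)\,\mathcal B[u].
\end{equation}

\textbf{Step 2. Decomposition.} By Lemmas \ref{decomposition} and \ref{three}, $u=\bar u+g'$ with $0\le g\le E$, where $\bar u$ is $\lambda$-monotone and hence $\Lambda$-monotone. Define
\[
f=\begin{cases}\phi&\text{on }(-\infty,y),\\ \max\{\bar u,\phi\}&\text{on }[y,\infty),\end{cases}\qquad n=(\phi-\bar u)_+,\qquad p=(\bar u-\phi)_+\mathbf 1_{[x,y)}.
\]
Then $f$ is $\Lambda$-monotone. By (M2), $n$ is non-increasing, and $\{p>0\}$ is either empty or an interval with endpoints $s$ and $y$. In the latter case \eqref{maxy} gives
\begin{equation}\label{pmass}
\int p=\int_s^y(u-\phi)-g(y)+g(s)\le E.
\end{equation}
Thus, on $[x,\infty)$,
\[
u=f-n+\tilde g',\qquad\tilde g(s)\coloneqq g(s)+\int_x^sp\in[0,2E].
\]
Applying Lemma \ref{key} to $f$ and \eqref{parts} to $\tilde g$, we get
\begin{equation}\label{Bu}
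\mathcal B[u]\le-\tfrac12\Lambda^2r^2-\mathcal G+(2Br+4\gamma_0)E\phi(x),
\end{equation}
where
\[
\mathcal G\coloneqq r\phi(x)\,\mu\star n(x)+\phi(y)\big(\gamma\star n(x)-\gamma\star n(y)\big).
\]
Both terms of $\mathcal G$ are nonnegative.

\textbf{Step 3. A lower bound on $\mathcal G$.} We claim that, with $c>0$ independent of $\Theta$,
\begin{equation}\label{gain}
\mathcal G\ge c\,(1+r)\Lambda\phi(x).
\end{equation}
Suppose first that $r\le1$. Then $y-x=r$ and $\phi(y)\ge\phi(x)/2$. By \eqref{derivative} and the monotonicity of $n$,
\[
\gamma\star n(x)-\gamma\star n(y)=\int_x^y(\gamma_0n-\mu\star n)\ge\gamma_0\int_x^yn-r\,\mu\star n(x).
\]
Hence $\mathcal G\ge\gamma_0\phi(y)\int_x^yn$. Since $\int_x^yn\ge\int_x^y(\phi-\bar u)\ge K\Lambda-E\ge\Lambda/2$, \eqref{gain} follows.

Suppose next that $r>1$, so that $y>x+1$. By (M1), $\bar u-\phi$ increases at least at the rate $\Lambda-\lambda\ge\Lambda/2$ on $[x,x+1]$. If $n(x+\frac14)\le\Lambda/8$, then $p(s)\ge\frac\Lambda2(s-x-\frac12)$ on $[x+\frac12,x+1]$. This gives $\int p\ge\Lambda/16$, contrary to \eqref{pmass}. Therefore $n\ge\Lambda/8$ on $[x,x+\frac14]$, and
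\[
\mu\star n(x)\ge\big(\gamma_0-\gamma(\tfrac14)\big)\Lambda/8.
\]
The factor $\gamma_0-\gamma(\frac14)$ is positive by \eqref{D}. This proves \eqref{gain}.

\textbf{Step 4. Conclusion.} Recall that $E=K\Lambda/\Theta$ and $\phi(x)\ge\Lambda$. For large $\Theta$, \eqref{Bu} and \eqref{gain} give $\mathcal B[u]\le-c\Lambda^2(K+\frac12r^2)$, with a new $c>0$ independent of $\Theta$. By \eqref{time2},
\[
c\beta\Lambda^2\le|\dot\Lambda|=\frac{\beta\Lambda^2}{\Theta C_*},
\]
which is false for large $\Theta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first \eqref{A}. Fix $t>0$ and $x\in\R$, and let $\phi=\phi^{t,x}$. Since $\phi(s)\ge u(x)-\Lambda(s-x)$ for $s\ge x$, Lemma \ref{two} gives
\[
\int_x^{x+\ell}\big(u(x)-u(s)\big)\dd s\le\Lambda\big(K+\tfrac12\ell^2\big).
\]
This is \eqref{oleinik u} for $\eps=1$.

Write $u=\bar u+g'$ as above, with $0\le g\le K\lambda\le K\Lambda$, and let $n=(\phi-\bar u)_+$. Since $n$ is non-increasing, Lemma \ref{two} yields
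\[
\int_x^\infty n=\sup_{y\ge x}\int_x^y(\phi-\bar u)\le2K\Lambda.
\]
Using $u(x)=\phi(x)$, \eqref{derivative} and \eqref{parts}, we obtain
\[
\partial_xw(x)=\gamma\star\phi'(x)+\mu\star(\bar u-\phi)(x)+\mu\star g'(x)\ge-(1+3BK)\Lambda=-\frac{(1+3BK)\Theta C_*}{\beta t}.
\]
This is \eqref{oleinik} for $\eps=1$.

Every datum $0\le u^0\le M$ is a weak-$\ast$ limit of data satisfying \eqref{A}: restrict $\max\{u^0,M/k\}$ to $[-k,k)$, extend periodically, and mollify. By Lemma \ref{stability} both inequalities pass to the limit. The scaling of Section \ref{prelim} gives them for all $\eps>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{oleinik}, the negative variation of $w_\eps(t,\cdot)$ on $J$ is at most $C|J|/(\beta t)$. The positive variation exceeds it by at most $M$. Next, integration by parts gives
\[
w_\eps(t,x)=\int_0^\infty z\mu(z)\Big(\frac1{\eps z}\int_x^{x+\eps z}u_\eps(t,s)\dd s\Big)\dd z.
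\]
So \eqref{oleinik u} and \eqref{expdecay} imply $u_\eps-w_\eps\le C\eps/(\beta t)$. On the other hand, $|\int_J(u_\eps-w_\eps)|\le\eps M\int_0^\infty z\gamma(z)\dd z$. These two bounds complete the proof of \eqref{bv}.

For \eqref{decay}, use conservation of mass and \eqref{oleinik u} with $\ell=\eps+\sqrt{\beta t\|u^0\|_1}$.

Finally, the maps $t\mapsto u_\eps(t,\cdot)$ are weakly-$\ast$ equicontinuous. Hence every sequence $\eps\to0$ has a subsequence along which $u_\eps(t,\cdot)$ converges weakly-$\ast$ for all $t$. By \eqref{bv}, both $u_\eps(t,\cdot)$ and $w_\eps(t,\cdot)$ converge to this limit in $L^1_{\rm loc}$ for all $t>0$. The limit is a weak solution of \eqref{local} with $\partial_xu\ge-C/(\beta t)$. As $(\xi V(\xi))''\le-2\beta$, Oleinik's uniqueness theorem \cite{Ol} identifies it with the entropy solution, and so the whole family converges.
\end{proof}

\section{Proof of Theorem \ref{jump}}\label{secjump}

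Now $\mu$ has an atom of mass $j$ at $z_0$. A point of vacuum persists for all time and is felt at distance $z_0$ behind it, however small the surrounding gap. A lower bound on $\partial_xw$ would then force an arbitrarily small gap to thin out a fixed portion of the traffic.

\textbf{Step 1.} Let $\eps=1$ and $T>0$. We claim that, for some Lipschitz datum with values in $[0,1]$, one has $\partial_xw<-j/2$ at some point of $[T,T+1]\times\R$.

Suppose not, and set $\delta=j/(6\gamma_0)$. If $u(t,x+z_0)=0$, then \eqref{derivative} gives $\partial_xw(t,x)\le\gamma_0-j-\gamma_0u(t,x)$. Hence all solutions with such data satisfy
\begin{equation}\label{shadow}
t\in[T,T+1],\quad u(t,x+z_0)=0\qquad\Longrightarrow\qquad u(t,x)\le1-3\delta.
\end{equation}

Fix a Lipschitz datum $u^0$ with values in $[1-\delta,1]$ and with different limits at $\pm\infty$. Its solution satisfies $u\ge1-\delta$. Lemma \ref{stability}, applied to translates of $u^0$, shows that $w(T,\cdot)$ has the same limits as $u^0$. So $w(T,\cdot)$ is not $z_0$-periodic, and there is $y$ with
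\[
v(T,y)\ne v(T,y-z_0).
\]
Let $Y$ be the characteristic through $(T,y)$. Consider the data
\[
u_n^0(x)=u^0(x)\min\{1,n|x-Y(0)|\},
\]
their solutions $u_n$, and the characteristics $Y_n$ of $u_n$ issuing from $Y(0)$. Then $u_n(t,Y_n(t))=0$ for all $t$.

Along characteristics $|D_tu_n|\le\gamma_0\|V'\|_\infty$. Choose $h\in(0,1]$ with $h\gamma_0\|V'\|_\infty\le\delta$. For $s\in[T,T+h]$, let $\xi_n(s)$ be the position at time $T$ of the characteristic of $u_n$ through $(s,Y_n(s)-z_0)$. By \eqref{shadow},
\begin{equation}\label{low}
u_n(T,\xi_n(s))\le1-2\delta\qquad\text{for all }s\in[T,T+h].
\end{equation}
The velocities $v_n$ are equi-Lipschitz, and by Lemma \ref{stability} they converge locally uniformly to $v$. So the continuous functions $\xi_n$ converge uniformly to the function $\xi$ defined in the same way from $u$ and $Y$. We have
\[
\xi(s)=y-z_0+(s-T)\big(v(T,y)-v(T,y-z_0)\big)+o(s-T),
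\]
so $\xi$ is not constant. Thus a fixed open interval lies in the range of $\xi_n$ for all large $n$. By \eqref{low} and weak-$\ast$ convergence, $u(T,\cdot)\le1-2\delta$ on that interval. This contradicts $u\ge1-\delta$ and proves the claim.

\textbf{Step 2.} Apply the claim with $T=1/\eps_k$ and rescale. We obtain a datum $u_k^0$, a time $t_k\in[1,2]$ and points $x_k>y_k$ such that
\[
\frac{w_{\eps_k}(t_k,x_k)-w_{\eps_k}(t_k,y_k)}{x_k-y_k}<-\frac j{2\eps_k}.
\]
By Lemma \ref{stability}, there is $R_k$ such that this strict inequality holds for every datum with values in $[0,1]$ which agrees with $u_k^0$ on $[-R_k,R_k]$. Place translates of the restrictions $u_k^0|_{[-R_k,R_k]}$ on disjoint intervals, and extend by zero. By translation invariance and the continuity of $w_{\eps_k}$, the resulting datum has the required property for every $k$. \qed

\end{document}
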